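\documentclass[10pt, a4paper]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}{Lemma}[section]
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\H{{\mathcal H}}
\def\U{{\mathcal U}}

\begin{document}
\title[A short proof of the near field asymptotics for the PME]{A short proof of the near field asymptotics for the porous medium equation in two-dimensional exterior domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cort\'azar, Quir\'os and Wolanski found the large time behavior, in the near field scale, of solutions to the porous medium equation outside a hole in the plane with zero Dirichlet data. We give a short proof of their theorem. It replaces their parabolic sub and supersolutions by the maximum principle for the Laplacian, applied to time averages of the solution. The far field limit of Gilding and Goncerzewicz is proved along the way. The argument works for any hole with Lipschitz boundary, and allows the stationary solution to have critical points.
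\end{abstract}

\maketitle

\section{Introduction}

Let $\H\subset\R^2$ be a bounded open set with Lipschitz boundary, not necessarily connected, such that $0\in\H$. Put $\Omega=\R^2\setminus\overline\H$. We study the large time behavior of the weak solution to
\begin{equation}\label{problem}\tag{P}
\partial_tu=\Delta u^m\quad\text{in }\Omega\times\R_+,\qquad u=0\quad\text{on }\partial\Omega\times\R_+,\qquad u(\cdot,0)=u_0\quad\text{in }\Omega,
\end{equation}
where $m>1$ and $u_0\ge0$ is integrable and has compact support. For the corresponding problem in dimensions $N\ge3$ see~\cite{BQV,GG}, and for the half-line see~\cite{CQW1,KV}.

\medskip

\noindent\textsc{The Cauchy problem. }
When there is no hole, a solution with mass $M$ approaches the source solution with the same mass~\cite{FK}. In the plane this is
\[
\U(x,t;M)=t^{-\frac1m}F_M\big(xt^{-\frac1{2m}}\big),\qquad F_M(\xi)=\Big(\frac{m-1}{4m^2}\big(\xi_M^2-|\xi|^2\big)_+\Big)^{\frac1{m-1}},
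\]
with $\xi_M\ge0$ fixed by $\int F_M=M$.

\medskip

\noindent\textsc{A conservation law. }
In problem~\eqref{problem} the mass $M(t)=\int_\Omega u(\cdot,t)$ leaks through the boundary. What remains constant~\cite{BQV,GG,King} is
\begin{equation}\label{eq:conservation}
\int_\Omega u(\cdot,t)\phi=\int_\Omega u_0\phi=:M_\phi^*,
\end{equation}
where $\phi\in C(\overline\Omega)$ solves the stationary problem
\begin{equation}\label{eq:stationary}\tag{S}
\Delta\phi=0\quad\text{in }\Omega,\qquad\phi=0\quad\text{on }\partial\Omega,\qquad\big|\phi(x)-\log|x|\big|\le C\quad\text{in }\overline\Omega.
\end{equation}

\medskip

\noindent\textsc{Outer behavior. }
Gilding and Goncerzewicz~\cite{GG} showed, for simply connected $C^{2,\alpha}$ holes, that the solution spreads on the scale
\[
R(t)=t^{\frac1{2m}}(\log t)^{-\frac{m-1}{2m}},
\]
and that for $|x|\ge\delta R(t)$, $\delta>0$, it is given up to an error $o\big((t\log t)^{-\frac1m}\big)$ by
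\begin{equation}\label{eq:G}
\U\big(x,t;2mM_\phi^*/\log t\big)=(t\log t)^{-\frac1m}F_{2mM_\phi^*}\big(x/R(t)\big).
\end{equation}
This was extended to general holes in~\cite{CQW}.

\medskip

\noindent\textsc{Inner behavior. }
Closer to the hole, the function~\eqref{eq:G} must be corrected by a factor involving $\phi$.

\begin{teo}\label{thm:main}
Let $\H\ni0$ be a bounded open subset of $\R^2$ with Lipschitz boundary, and let $u$ solve~\eqref{problem}. Then
\begin{equation}\label{eq:main}
\lim_{t\to\infty}(t\log^2t)^{\frac1m}\sup_{x\in\Omega}\frac{\Big|u(x,t)-\Big(\frac{2m\phi(x)}{\log t}\Big)^{\frac1m}\U\big(x,t;2mM_\phi^*/\log t\big)\Big|}{\big(\log(|x|+{\rm e})\big)^{\frac1m}}=0.
\end{equation}
\end{teo}

This result is due to Cort\'azar, Quir\'os and Wolanski~\cite{CQW} when $\partial\H\in C^{1,\alpha}$ and $\nabla\phi\ne0$ in $\overline\Omega$. Their main theorem is~\eqref{eq:main} with the supremum restricted to $|x|\le\delta R(t)$, for $\delta$ below an explicit threshold, and they obtain the global statement as a corollary. Theorem~\ref{thm:main} contains both.

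The proof in~\cite{CQW}, the only earlier one we know of, takes~\cite{GG} as its starting point. It then builds a supersolution and a subsolution of the parabolic equation out of the powers $\phi^{1\mp1/\log t}$, and checks each of them separately in two subregions. This requires $|\nabla\phi|$ to be comparable to $1/|x|$. The proof below needs no parabolic barriers in the inner region and no pointwise information on $\nabla\phi$. It does not rely on any result of~\cite{CQW} or~\cite{GG}.

\medskip

\noindent\textsc{The method. }
In the far field variables, an average of $u^m$ over a time interval of length $\theta$ has Laplacian $O(1/\theta)$. In a disc of radius $\theta$ around the hole, it therefore differs by $O(\theta)$ from a harmonic function. The maximum principle shows that this error is also small \emph{relative to} the rescaled stationary solution, up to a term of order $R^{-2}/\theta$. The B\'enilan--Crandall monotonicity in time then turns the estimate for averages into a pointwise one.

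The ingredients are known. Time averages were used for the inner analysis of exterior problems in~\cite{BQV,QV}; see also~\cite{IV} for the $p$-Laplacian. Combining the time-integrated equation with monotonicity to get pointwise bounds is the basis of the Green function method of~\cite{BV}. For the outer limit we follow the rescaling method of~\cite{FK}, with the scales and the use of~\eqref{eq:conservation} taken from~\cite{GG}. Our contribution is the observation that one elliptic comparison, Proposition~\ref{prop:inner}, covers all the inner scales at once.

\medskip

\noindent\textsc{Organization of the paper. }
Section~\ref{sect:preliminaries} collects the classical facts that we use. The outer limit is obtained in Section~\ref{sect:outer}. Section~\ref{sect:inner} contains the inner estimate and the proof of Theorem~\ref{thm:main}.

\medskip

\noindent\emph{Notations. }
We extend $u$ by zero to $\overline\H$. We write $B_\rho=\{|x|<\rho\}$ and fix $r$ with $\overline\H\subset B_r$. We also set $F_*=F_{2mM_\phi^*}$ and $U=\U(\cdot,\cdot;2mM_\phi^*)$. Unless otherwise stated, constants $C$ depend only on $m$, $\H$ and $u_0$.

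\section{Preliminaries}\label{sect:preliminaries}

The solution $\phi\ge0$ of~\eqref{eq:stationary} is the Green function with pole at infinity of the unbounded component of $\Omega$, extended by zero to the other components~\cite[Section~4.4]{Ransford}. Since the boundary is Lipschitz, $\phi$ is $H^1$ on bounded subsets of $\Omega$ and has zero trace on $\partial\Omega$.

We use the basic theory of weak solutions, including the comparison principle, as in~\cite{Vazquez}. In particular, $u\in C([0,\infty);L^1(\Omega))$, $u^m\in L^2_{\rm loc}(\R_+;H^1_0(\Omega))$, and $u$ is continuous in $\Omega\times\R_+$. Integrating the equation in time gives, for $0<a<b$,
\begin{equation}\label{eq:integrated}
W=\int_a^bu^m(\cdot,t)\,dt\in H^1_0(\Omega),\qquad\Delta W=u(\cdot,b)-u(\cdot,a)\quad\text{in }\Omega.
\end{equation}
We need four further classical facts.

\begin{itemize}
\item[(a)] \emph{Smoothing}~\cite[Chapter~9]{Vazquez}. A nonnegative solution $v$ of the Cauchy problem in $\R^2$ with initial mass $M$ satisfies $v(\cdot,t)\le C(m)(M/t)^{\frac1m}$.

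\item[(b)] \emph{Monotonicity}~\cite{BC}. The function $t\mapsto t^{\frac1{m-1}}u(x,t)$ is nondecreasing. Indeed, for $k>1$ the function $k^{\frac1{m-1}}u(x,kt)$ solves~\eqref{problem} with larger initial data, and so lies above $u$.

\item[(c)] \emph{Equicontinuity}~\cite{DiBenedetto}. A uniformly bounded family of nonnegative local weak solutions in an open subset of space-time is equicontinuous on compact subsets.

\item[(d)] \emph{Uniqueness of the source solution}~\cite[Theorem~1]{Pierre}. Let $w\ge0$ solve $\partial_tw=\Delta w^m$ in $\mathcal D'(\R^2\times\R_+)$. Assume that $w,w^m\in L^1(\R^2\times(0,T))$ and $w\in L^\infty(\R^2\times(\tau,T))$ whenever $0<\tau<T$. If $w(\cdot,t)\to M\delta_0$ in $\mathcal D'(\R^2)$ as $t\to0$, then $w=\U(\cdot,\cdot;M)$.
\end{itemize}

The next lemma is also standard. We include the proof because the dependence on the mass matters.

\begin{lema}\label{lem:basic}
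Let $T\ge0$, and assume that $u(\cdot,T)$ vanishes for $|x|>\rho$. Then, for $t>0$,
\[
u(\cdot,T+t)\le C\big(M(T)/t\big)^{\frac1m},\qquad u(x,T+t)=0\quad\text{for }|x|>\rho+C\big(M(T)^{m-1}t\big)^{\frac1{2m}},
\]
where $C$ depends only on $m$.
\end{lema}

\begin{proof}
By comparison, it suffices to prove both estimates for the solution $v$ of the Cauchy problem with datum $u(\cdot,T)$. By truncation, we may take this datum to be bounded. The first estimate is~(a).

If $v(\cdot,t_0)\le K$ vanishes for $|x|>\rho_0$, then $v(x,t_0+s)$ lies below each of the plane waves
\[
\Big(\tfrac{m-1}m\,c\,(\rho_0+c\tau+cs-x\cdot e)_+\Big)^{\frac1{m-1}},\qquad|e|=1,\quad c^2\tau=\tfrac m{m-1}K^{m-1}.
\]
So the radius of the support grows by at most $2c\tau=C(K^{m-1}\tau)^{1/2}$ in time $\tau$. By~(a), it grows by at most $C(M(T)^{m-1}\tau)^{\frac1{2m}}$ during $[\tau,2\tau]$. Since the datum is bounded, its growth during $[0,\tau]$ tends to zero with $\tau$. Summing over $\tau=2^{-k}t$, $k\ge1$, gives the second estimate.
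\end{proof}

In particular, $W$ in~\eqref{eq:integrated} has bounded support. Hence
\[
\int_\Omega\big(u(\cdot,b)-u(\cdot,a)\big)\phi=-\int_\Omega\nabla W\cdot\nabla\phi=0,
\]
and letting $a\to0$ proves~\eqref{eq:conservation}.

\section{Outer behavior}\label{sect:outer}

We first use the conservation law to find the size of the solution.

\begin{lema}\label{lem:size}
For large $t$ we have $u(\cdot,t)\le C(t\log t)^{-\frac1m}$, and $u(x,t)=0$ for $|x|>CR(t)$. Moreover, $M(t)\log t\to2mM_\phi^*$ as $t\to\infty$.
\end{lema}

\begin{proof}
If $u(\cdot,t)$ vanishes for $|x|>\rho$, then~\eqref{eq:conservation} and~\eqref{eq:stationary} give
\begin{equation}\label{eq:mass}
\big|M_\phi^*-M(t)\log\rho\big|\le\|u(\cdot,t)\|_\infty\int_{B_\rho}\Big(C+\log\frac\rho{|x|}\Big)\,dx\le C\rho^2\|u(\cdot,t)\|_\infty.
\end{equation}
By Lemma~\ref{lem:basic} with $T=0$, for $t\ge1$ we may take $\rho=Ct^{\frac1{2m}}$, and $\|u(\cdot,t)\|_\infty\le Ct^{-\frac1m}$. Thus the right-hand side of~\eqref{eq:mass} is bounded, and $M(t)\le C/\log t$ for large $t$.

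Now apply Lemma~\ref{lem:basic} between the times $T=\sqrt t$ and $t$, with $\rho=Ct^{\frac1{4m}}$ and $M(T)\le C/\log t$. This gives the first two assertions. We can therefore use~\eqref{eq:mass} again, with $\rho=CR(t)$. Its right-hand side is now $O(1/\log t)$, while $\log\rho\sim\frac1{2m}\log t$. The last assertion follows.
\end{proof}

For large $\lambda$ we define
\[
u_\lambda(\xi,s)=(\lambda\log\lambda)^{\frac1m}u\big(R(\lambda)\xi,\lambda s\big),\qquad\Omega_\lambda=\Omega/R(\lambda).
\]
Since $R(\lambda)^2=(\lambda\log\lambda)^{\frac1m}/\log\lambda$, the function $u_\lambda$ solves the porous medium equation in $\Omega_\lambda\times\R_+$, and its mass at time $s$ is $M(\lambda s)\log\lambda$. By Lemma~\ref{lem:size}, for $s$ in any compact subset of $\R_+$ and $\lambda$ large, depending on this subset,
\begin{equation}\label{eq:scaled.bounds}
0\le u_\lambda(\xi,s)\le Cs^{-\frac1m},\qquad u_\lambda(\xi,s)=0\quad\text{for }|\xi|>Cs^{\frac1{2m}}.
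\end{equation}
The constant $C$ does not depend on the subset. Moreover, $\int u_\lambda(\cdot,s)\to2mM_\phi^*$ for each $s>0$.

\begin{prop}\label{prop:outer}
As $\lambda\to\infty$, $u_\lambda\to U$ uniformly in $\{|\xi|\ge\theta\}\times[a,b]$, for all $\theta>0$ and $0<a<b$.
\end{prop}

\begin{proof}
The rescaled holes shrink to the origin. By~\eqref{eq:scaled.bounds} and~(c), every sequence $\lambda\to\infty$ has a subsequence along which $u_\lambda$ converges, uniformly in the sets of the statement, to a function $w$. This function is a distributional solution in $(\R^2\setminus\{0\})\times\R_+$ and satisfies~\eqref{eq:scaled.bounds} for all $s>0$. By dominated convergence, $\int w(\cdot,s)=2mM_\phi^*$. Since the supports shrink to the origin, $w(\cdot,s)\to2mM_\phi^*\delta_0$ as $s\to0$. Also, $\int w^m(\cdot,s)\le Cs^{\frac1m-1}$, which is integrable near $s=0$.

To apply~(d) it only remains to remove the singularity at $\xi=0$. Take a smooth function $\chi$ with $\chi=0$ on $(-\infty,-2]$ and $\chi=1$ on $[-1,\infty)$, and let $\chi_n(\xi)=\chi(n^{-1}\log|\xi|)$. Then $\chi_n\to1$ boundedly in $\R^2\setminus\{0\}$ and, because the dimension is two,
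\[
\|\nabla\chi_n\|_{L^1}+\|\Delta\chi_n\|_{L^1}\le C/n.
\]
Test the equation with $\chi_n\zeta$, where $\zeta\in C_c^\infty(\R^2\times\R_+)$, and let $n\to\infty$. As $w$ is bounded on the support of $\zeta$, we find that $w$ is a solution in $\R^2\times\R_+$. Hence $w=U$, whatever the subsequence.
\end{proof}

\section{Inner behavior}\label{sect:inner}

Write $R=R(\lambda)$, and rescale the stationary solution as
\[
h_\lambda(\xi)=\frac{2m\phi(R\xi)}{\log\lambda}.
\]
This function is nonnegative and harmonic in $\Omega_\lambda$, and vanishes on $\partial\Omega_\lambda$. By~\eqref{eq:stationary}, $h_\lambda\to1$ uniformly on compact subsets of $\R^2\setminus\{0\}$. The following estimate gives the control from above and from below simultaneously.

\begin{prop}\label{prop:inner}
There is a constant $C$ such that, for every $\theta\in(0,\frac12)$ and all $\lambda$ large enough, depending on $\theta$,
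\begin{equation}\label{eq:inner}
\big|u_\lambda^m(\cdot,1)-F_*^m\,h_\lambda\big|\le C\theta h_\lambda+\frac C{\theta R^2}\qquad\text{in }D=\Omega_\lambda\cap B_\theta.
\end{equation}
\end{prop}

\begin{proof}
Let $\ell=F_*(0)^m=U^m(0,1)$, and let $W$ be either of the averages
\[
W_-=\frac1\theta\int_{1-\theta}^1u_\lambda^m(\cdot,s)\,ds,\qquad W_+=\frac1\theta\int_1^{1+\theta}u_\lambda^m(\cdot,s)\,ds.
\]
By~\eqref{eq:integrated} and~\eqref{eq:scaled.bounds}, $W\in H^1_0(\Omega_\lambda)$ and $|\Delta W|\le4A/\theta$ in $\Omega_\lambda$, with $A$ independent of $\theta$ and $\lambda$.

The function $U^m$ is Lipschitz continuous in $\R^2\times[\frac12,\frac32]$. So Proposition~\ref{prop:outer} gives $|W-\ell|\le C\theta+o(1)$ on the circle $|\xi|=\theta$, where also $h_\lambda=1+o(1)$. Hence there is a constant $K$, independent of $\theta$, such that for large $\lambda$
\begin{equation}\label{eq:matching}
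|W-\ell h_\lambda|+A\theta\le K\theta h_\lambda\qquad\text{on }|\xi|=\theta.
\end{equation}
Consider the two functions
\[
\pm(W-\ell h_\lambda)-K\theta h_\lambda+\frac A\theta\Big(|\xi|^2-\frac{r^2}{R^2}\Big).
\]
They belong to $H^1(D)$ and are subharmonic in $D$. They are nonpositive on $|\xi|=\theta$ by~\eqref{eq:matching}. They are also nonpositive on $\partial\Omega_\lambda$, where $W=h_\lambda=0$ and $|\xi|\le r/R$. By the weak maximum principle they are nonpositive in $D$, and therefore
\begin{equation}\label{eq:averages}
|W_\pm-\ell h_\lambda|\le K\theta h_\lambda+\frac{Ar^2}{\theta R^2}\qquad\text{in }D.
\end{equation}

By~(b), the function $s^{\frac m{m-1}}u_\lambda^m(\xi,s)$ is nondecreasing in $s$, so that
\[
(1-\theta)^{\frac m{m-1}}W_-\le u_\lambda^m(\cdot,1)\le(1+\theta)^{\frac m{m-1}}W_+.
\]
Together with~\eqref{eq:averages}, this yields $|u_\lambda^m(\cdot,1)-\ell h_\lambda|\le C\theta h_\lambda+C/(\theta R^2)$ in $D$. Since $|F_*^m-\ell|\le C\theta$ in $B_\theta$, we obtain~\eqref{eq:inner}.
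\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\lambda=t$ and $\xi=x/R(t)$, and set $\omega=\log(|x|+{\rm e})/\log t$. Recall~\eqref{eq:G}, and that $|a-b|^m\le|a^m-b^m|$ for $a,b\ge0$. We see that the $m$-th power of the expression under the limit in~\eqref{eq:main} is at most $\sup_{x\in\Omega}E(x,t)$, where
\[
E(x,t)=\frac{\big|u_t^m(\xi,1)-F_*^m(\xi)h_t(\xi)\big|}\omega.
\]
Here $u_t$ and $h_t$ stand for $u_\lambda$ and $h_\lambda$ with $\lambda=t$. Fix $\theta\in(0,\frac12)$.

In the region $|\xi|\ge\theta$ we have $\omega\ge\frac1{4m}$ for large $t$. The numerator tends to zero uniformly there, by Proposition~\ref{prop:outer} and because $h_t\to1$ uniformly on the compact set $\{|\xi|\ge\theta\}\cap\operatorname{supp}F_*$.

In the region $|\xi|<\theta$ we use that $h_t\le C\omega$, by~\eqref{eq:stationary}, and that $\omega\ge1/\log t$. Proposition~\ref{prop:inner} then gives, for large $t$,
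\[
E(x,t)\le C\theta+\frac{C\log t}{\theta R(t)^2}.
\]
The last term tends to zero. Thus $\limsup_{t\to\infty}\sup_{x\in\Omega}E(x,t)\le C\theta$, and $\theta$ is arbitrary.
\end{proof}

\end{document}
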